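# Codescent objects of crossed internal categories by van der Waerden's trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weber computed the codescent object of a crossed internal category in terms of its 2-category of corners. We derive his theorem, in its full internal generality, from one short normal form lemma. The lemma is proved by letting arrows act on classes of corners. It also yields the existence of the 2-category of corners, so no distributive law or associativity law has to be checked. The proof shows that the formula for the codescent object needs neither a splitting nor any compatibility of opcartesian squares with horizontal composition.

## 1. Statements and previous work

### Double categories and corners

Double categories are strict, and their arrows are composed in diagrammatic order. The letters $u,v,w,\theta$ denote vertical arrows, and $h,k$ denote horizontal arrows. We write $hv\rightsquigarrow v'h'$ for a square

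$$
\begin{array}{ccc}
\cdot&\xrightarrow{\ \ h\ \ }&\cdot\\
{\scriptstyle v'}\big\downarrow\ &&\ \big\downarrow{\scriptstyle v}\\
\cdot&\xrightarrow[\ \ h'\ \ ]{}&\cdot
\end{array}
$$

and also for the assertion that such a square exists.

A *corner* from $a$ to $b$ in a double category $X$ is a pair $(u,h)$, with $u:a\to c$ vertical and $h:c\to b$ horizontal. These corners form a category $C_X(a,b)$, in which a morphism $(u,h)\to(u\theta,h')$ is a square $h1\rightsquigarrow\theta h'$. We write $[u,h]$ for the connected component of $(u,h)$.

### The internal setting

Let $\mathcal E$ be a category with pullbacks. Enlarging the universe if necessary, we take it to be small. The 2-category $\mathcal K=\mathrm{Cat}(\mathcal E)$ of internal categories has pullbacks and arrow objects $Y^{[1]}$. We identify $\mathcal E$ with the discrete objects of $\mathcal K$, and write $Y(J)=\mathcal K(J,Y)$. For $A\in\mathcal K$, let $\pi_0A$ be the coequaliser of the reflexive pair $\operatorname{ar}A\rightrightarrows\operatorname{ob}A$, when it exists.

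Let $X$ be a category object in $\mathcal K$, with source and target maps $d_1,d_0:X_1\to X_0$. For each $J\in\mathcal K$ we get a double category $X(J)$ with vertical category $X_0(J)$. Put

$$O=\operatorname{ob}X_0,\qquad C=O\times_{X_0}X_0^{[1]}\times_{X_0}X_1\times_{X_0}O .$$

Thus $C$ is a span from $O$ to $O$ in $\mathcal K$, and a map $J\to C$ is a corner of $X(J)$ whose two ends factor through the monomorphism $O\to X_0$. For $Z\in\mathcal E$ we have $C(Z)=\coprod_{a,b}C_{X(Z)}(a,b)$.

A *cocone* from $X$ to $Y\in\mathcal K$ is a map $f:X_0\to Y$ with a 2-cell $g:fd_1\Rightarrow fd_0$ such that $gs_0=1$ and $gd_1=(gd_0)\circ(gd_2)$. A *codescent object* of $X$ is the vertex of a universal cocone. The one-dimensional universal property suffices, because cocones to $Y^{[1]}$ are morphisms of cocones to $Y$.

The category object $X$ is *crossed* [W, Definition 5.1.1] if $d_0$ is equipped with a split opfibration structure that is preserved by the unit and composition maps. Explicitly:

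- in each $X(J)$, every composable pair $h,v$ is the top and right side of exactly one *chosen* square, which is $d_0$-opcartesian;
- the chosen squares include both kinds of identity square, and are closed under both compositions and under restriction along maps $J'\to J$.

The main theorem of [W] is the following.

**Theorem A (Weber).** *Let $\mathcal E$ have pullbacks and let $X$ be a crossed internal category in $\mathrm{Cat}(\mathcal E)$.*

1. *The span $O\leftarrow C\to O$ is a category object $\operatorname{Cnr}X$ in $\mathcal K$, the internal 2-category of corners. Its identities are $(1,1)$ and its composition is $(u,h)(v,k)=(uv',h'k)$, where $hv\rightsquigarrow v'h'$ is the chosen square.*
2. *$X$ has a codescent object if and only if $\operatorname{Cnr}X$ does, and then the two agree.*
3. *If $\mathcal E$ has pullback-stable reflexive coequalisers, then applying $\pi_0$ in each degree to $\operatorname{Cnr}X$ gives an internal category $\pi_{0*}\operatorname{Cnr}X$, and this is the codescent object of $X$.*
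4. *If $d_0$ is a discrete opfibration, then $\operatorname{Cnr}X$ is discrete in each degree and, viewed as an object of $\mathcal K$, is the codescent object of $X$.*

Part 1 is the construction in [W, 5.3.3–5.3.5]. Parts 2, 3 and 4 are Theorem 5.4.4 and Corollaries 5.4.5 and 5.4.7 there. Theorem 5.4.3 there is the case of part 3 in which $X_0$ is discrete.

### Known proofs

Weber constructs a distributive law between monads in $\mathrm{Span}(\mathcal K)$ and verifies its axioms on objects and morphisms. He then converts cocones on $X$ into cocones on $\operatorname{Cnr}X$ and back, checking the cocone axioms each way and that the conversions are inverse. A lemma on cofully faithful maps and another cocone calculation handle $\pi_0$.

The simplest earlier proof I know is Štěpán's, for $\mathcal E=\mathbf{Set}$; see [S1] and [S2, Proposition 4.2.6]. He omits the 2-category and composes classes of corners directly. This composition must be shown to be independent of choices, well defined in both variables, unital and associative. One then proves that squares become commutative and verifies the universal property. He drops the splitting, but still requires opcartesian squares to contain the horizontal identities and to be closed under horizontal composition. These conditions are used for the unit and associativity laws.

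Bourke and Garner [BoG] give a dual construction for algebraic weak factorisation systems. Buckley and Garner [BuG] extend the distributive law to weak double categories, keeping the two horizontal conditions in dual form.

### What is new

We start from a category given by generators and relations, for which associativity and the universal property are automatic. It remains only to decide when two corners name the same arrow. An action of single generators on corners decides this (Lemma 1), and all four parts of Theorem A follow.

The lemma needs only the following hypothesis. A double category *has lifts* if, for every composable pair $h,v$, there is a square $\kappa$ with top $h$ and right side $v$ such that every square with this top and right side is $\kappa$ followed vertically by a square with identity right side. No uniqueness is required. This holds whenever $d_0$ is an opfibration. We therefore obtain a stronger result, which to my knowledge is new even for $\mathcal E=\mathbf{Set}$.

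**Theorem B.** *Let $\mathcal E$ have pullbacks, and let $X$ be a category object in $\mathrm{Cat}(\mathcal E)$ such that $X(Z)$ has lifts for every $Z\in\mathcal E$. Suppose that $C$ is discrete, or that $\mathcal E$ has pullback-stable reflexive coequalisers. Then $X$ has a codescent object, with object of objects $O$ and object of arrows $\pi_0C$. Its identities are $[1,1]$, and*

$$[u,h]\,[v,k]=[uv',h'k]\qquad\text{for any square } hv\rightsquigarrow v'h'.$$

*The universal cocone sends $u$ to $[u,1]$ and $h$ to $[1,h]$.*

The tools are classical. Proving uniqueness of normal forms by acting on them is van der Waerden's trick [vdW]. Presentations of codescent objects by generators and relations are known [S2, Construction 4.3.26]; compare the diagonal groupoid of [AN]. Like Weber, we use the Yoneda lemma and a standard fact about reflexive coequalisers, whose proof is included. No result of [W] is assumed.

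## 2. The normal form lemma

In this section $X$ is an ordinary double category. Identity squares, vertical pasting and horizontal pasting give three rules.

- **(I)** $h1\rightsquigarrow 1h$ and $1v\rightsquigarrow v1$.
- **(V)** If $hv\rightsquigarrow v'h'$ and $h'w\rightsquigarrow w'h''$, then $h(vw)\rightsquigarrow(v'w')h''$.
- **(H)** If $kv\rightsquigarrow v'k'$ and $hv'\rightsquigarrow v''h'$, then $(hk)v\rightsquigarrow v''(h'k')$.

Let $\langle X\rangle$ be the category with the same objects as $X$, generated by the vertical and horizontal arrows. The relations are the identities and composites of the vertical and horizontal categories, together with $hv=v'h'$ whenever $hv\rightsquigarrow v'h'$.

A cocone $(f,g)$ from $X$ to a category $Y$ consists of a functor $f$ on the vertical category and arrows $g_h$ that are functorial in $h$ and natural with respect to squares. This is exactly a functor $\langle X\rangle\to Y$.

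**Lemma 1.** *If $X$ has lifts, then for all objects $a,b$ the map*

$$e:\pi_0C_X(a,b)\longrightarrow\langle X\rangle(a,b),\qquad [u,h]\longmapsto uh$$

*is a bijection.*

*Proof.* Fix $a$. Let the generators of $\langle X\rangle$ act on the right on the sets $\pi_0C_X(a,b)$ by

$$[u,h]\cdot k=[u,hk],\qquad\qquad [u,h]\cdot v=[uv',h']\quad\text{whenever } hv\rightsquigarrow v'h'.$$

*The operations are well defined.* Let $hv\rightsquigarrow v_0h_0$ be a lift. Factoring any square $hv\rightsquigarrow v'h'$ through it gives a morphism $(uv_0,h_0)\to(uv',h')$. So the choice of square does not matter.

Now take a morphism $(u,h)\to(u\theta,h_1)$, that is, $h1\rightsquigarrow\theta h_1$. By (I) and (H) we have $(hk)1\rightsquigarrow\theta(h_1k)$, so $k$ sends both corners to the same class. If $h_1v\rightsquigarrow v'h'$, then $hv\rightsquigarrow(\theta v')h'$ by (V), so $v$ sends both corners to $[u\theta v',h']$.

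*The relations hold.* The horizontal operations are plainly functorial. The vertical ones are functorial by (I) and (V). Given $kv\rightsquigarrow v'k'$ and a class $[u,h]$, pick any square $hv'\rightsquigarrow v''h'$. By (H),

$$([u,h]\cdot k)\cdot v=[uv'',h'k']=([u,h]\cdot v')\cdot k'.$$

Hence $\langle X\rangle$ acts.

*The action inverts $e$.* By the relations of $\langle X\rangle$, the map $e$ is well defined and $e(c\cdot x)=e(c)x$ for every generator $x$, hence for every arrow $x$. Let $\varepsilon=[1_a,1_a]$. Then $e(\varepsilon\cdot x)=x$. By (I), $\varepsilon\cdot(uh)=[u,1]\cdot h=[u,h]$. So $x\mapsto\varepsilon\cdot x$ is inverse to $e$. ∎

This already computes the codescent object of an ordinary double category with lifts. The composition formula is the equation $(uh)(vk)=(uv')(h'k)$ in $\langle X\rangle$.

## 3. Proof of Theorem B

We recall the standard fact mentioned above (compare [J, Lemma 0.17]).

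**Lemma 2.** *In a category with pullbacks and pullback-stable reflexive coequalisers, let $A'\rightrightarrows A\to\bar A$ and $B'\rightrightarrows B\to\bar B$ be reflexive coequalisers over an object $O$. Then so is $A'\times_OB'\rightrightarrows A\times_OB\to\bar A\times_O\bar B$.*

*Proof.* Write $\times$ for $\times_O$. Let $f$ coequalise $A'\times B'\rightrightarrows A\times B$. Using the common sections, $f$ also coequalises $A'\times B\rightrightarrows A\times B$ and $A\times B'\rightrightarrows A\times B$. By stability, $f$ factors uniquely through $\bar A\times B$. The resulting map coequalises $\bar A\times B'\rightrightarrows\bar A\times B$, because $A\times B'\to\bar A\times B'$ is epic. So it factors uniquely through $\bar A\times\bar B$. ∎

By the Yoneda lemma, $Y\mapsto(Y(Z))_{Z\in\mathcal E}$ is a fully faithful 2-functor from $\mathcal K$ to presheaves of categories on $\mathcal E$. Its essential image consists of those whose presheaves of objects and of arrows are representable. We treat it as an inclusion.

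For any category object $X$ in $\mathcal K$, let $\langle X\rangle$ be the presheaf of categories $Z\mapsto\langle X(Z)\rangle$. A cocone from $X$ to $Y$ is a family of cocones from $X(Z)$ to $Y(Z)$, natural in $Z$. Hence, naturally in $Y\in\mathcal K$,

$$\{\text{cocones from }X\text{ to }Y\}\;\cong\;\{\text{maps }\langle X\rangle\to Y\}.\tag{$*$}$$

Now let $X$ be as in Theorem B, and let $R_n$ be the presheaf of composable $n$-tuples of arrows of $\langle X\rangle$. Then $R_0=O$. Lemma 1 says that

$$\operatorname{ar}C\rightrightarrows\operatorname{ob}C\longrightarrow R_1$$

is a coequaliser of presheaves.

If $C$ is discrete, then $R_1\cong\operatorname{ob}C$. So $\langle X\rangle$ lies in $\mathcal K$, and it is the codescent object by $(*)$.

Suppose instead that $\mathcal E$ has pullback-stable reflexive coequalisers. Form the $n$-fold composite spans

$$C_n=C\times_O\dots\times_OC,\qquad Q_n=\pi_0C\times_O\dots\times_O\pi_0C,$$

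with $C_0=Q_0=O$. Apply Lemma 2 inductively, once in presheaves and once in $\mathcal E$. The pair $\operatorname{ar}C_n\rightrightarrows\operatorname{ob}C_n$ then has coequaliser $R_n$ in presheaves and coequaliser $Q_n$ in $\mathcal E$. Therefore the comparison $q_n:R_n\to Q_n$ is universal among maps from $R_n$ to objects of $\mathcal E$.

By this universal property, the simplicial operators of $R$ descend uniquely to $Q$, and every simplicial map from $R$ to a simplicial object of $\mathcal E$ factors uniquely through $q$. Since $q_n=q_1\times_O\dots\times_Oq_1$, the Segal maps of $Q$ are identities. So $Q$ is an internal category, and by $(*)$ it is the codescent object.

In both cases the formulas for identities, composition and the cocone are inherited from $\langle X\rangle$. ∎

## 4. Proof of Theorem A

**Part 1.** For $J\in\mathcal K$, let $D(J)$ be the sub-double category of $X(J)$ with all objects and arrows, but only the chosen squares. It has exactly one square for each top and right side. So it has lifts, and its categories of corners are discrete.

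By Lemma 1, the arrows of $\langle D(J)\rangle$ are exactly the corners of $X(J)$. By the defining relations, they compose by the stated formula. Take the full subcategory of $\langle D(J)\rangle$ on the objects that factor through $O$. Its objects are the maps $J\to O$, its arrows are the maps $J\to C$, and it is functorial in $J$. By the Yoneda lemma, $O\leftarrow C\to O$ is a category object in $\mathcal K$.

This is Weber's $\operatorname{Cnr}X$, since his distributive law is by definition the map sending a generalised element $(h,v)$ to the left side and bottom of its chosen square.

**Part 2.** Let $N=\operatorname{Cnr}X$ and $Z\in\mathcal E$. The double category $N(Z)$ has only identity vertical arrows. Its horizontal arrows are the corners of $X(Z)$, and its squares are the morphisms of corners. So $N(Z)$ has lifts, namely identity squares, and it has the same categories of corners as $X(Z)$. The double category $X(Z)$ has lifts too, namely its chosen squares.

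The assignment $(u,h)\mapsto uh$ preserves identities and composition and is constant on components. It therefore defines an identity-on-objects functor $\langle N(Z)\rangle\to\langle X(Z)\rangle$, natural in $Z$. Lemma 1, applied to both sides, identifies its maps on hom-sets with the identities of the sets $\pi_0C_{X(Z)}(a,b)$. Hence $\langle N\rangle\cong\langle X\rangle$, and part 2 follows from $(*)$.

**Part 3.** Theorem B gives the codescent object $Q$. The maps $\operatorname{ob}C_n\to R_n\to Q_n$ are simplicial, since $(u,h)\mapsto uh$ is a functor. As shown in Section 3, they exhibit $Q_n$ as $\pi_0C_n$. Thus $Q=\pi_{0*}\operatorname{Cnr}X$.

**Part 4.** If $d_0$ is a discrete opfibration, every square with identity right side is an identity. So $C$, and hence each $C_n$, is discrete. The codescent object given by Theorem B then has the same objects, arrows, identities and composition as $\operatorname{Cnr}X$. ∎

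## 5. Remarks on the hypothesis

**It is strictly weaker than being crossed.** Consider the double category of commutative squares in a category $\mathcal A$. The square with top $h$, right side $v$ and identity left side is opcartesian, so lifts exist. Every opcartesian square therefore has an invertible left side. But the horizontal identity square on $v$ has left side $v$. So unless $\mathcal A$ is a groupoid, this double category is not crossed, even in the non-split sense of [S1].

**It also covers Bourke's theorem.** A *catead* is a category object whose span $(d_1,d_0)$ is a two-sided discrete fibration. Bourke [B] showed that the codescent object of a catead in $\mathrm{Cat}(\mathcal E)$ is its internal category of objects and horizontal arrows. Weber notes that neither cateads nor crossed internal categories include the other [W, Remark 5.1.4]. Lemma 1 applies to both.

Indeed, for a catead each $X(Z)$ has three properties:

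- each composable pair $h,v$ is the top and right side of a unique square with identity left side;
- each corner $(u,k)$ is the left side and bottom of a unique square with identity right side, whose top we call $u^*k$;
- every square is a square of the first kind followed vertically by one of the second kind.

The first and third properties give lifts. By the second, there is a morphism $(1,u^*k)\to(u,k)$, and $u^*k$ is constant along morphisms of corners. So each component contains exactly one corner of the form $(1,h)$. By Lemma 1, $\langle X\rangle$ is the internal category of objects and horizontal arrows. It is therefore the codescent object by $(*)$, for any $\mathcal E$ with pullbacks.
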